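\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{examples}[definition]{Examples}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{step}{Step}

\newcommand{\actson}{\curvearrowright}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
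\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}
\begin{center}
{\LARGE\bf Cartan subalgebras and finite index bimodules\vspace{2mm}\\ for generalized Bernoulli II$_1$ factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $M$ be the cocycle twisted crossed product of a generalized Bernoulli action $\Gamma\actson X_0^I$. We assume that $\Gamma\actson I$ has no invariant mean and satisfies the minimal condition on stabilizers and a faithfulness condition. We prove that every finite index bimodule between $M$ and an \emph{arbitrary} II$_1$ factor with a Cartan subalgebra preserves the Cartan subalgebras. So $M$ has a unique Cartan subalgebra up to unitary conjugacy, and every factor commensurable with $M$ has at most one. For the actions studied by Vaes, we determine all finite index bimodules between $M$ and all twisted group measure space factors. Without the minimal condition on stabilizers, both our theorem and Vaes' theorem are false.
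\end{abstract}

\section*{Introduction}

To recover a free ergodic action $\Gamma\actson(X,\mu)$ from the II$_1$ factor $L^\infty(X)\rtimes\Gamma$, one first has to locate the Cartan subalgebra $L^\infty(X)$. Popa's deformation/rigidity theory \cite{P1} achieved this for isomorphisms between Bernoulli crossed products and crossed products by $w$-rigid groups. His methods were extended to generalized Bernoulli actions in \cite{PV1}. In \cite[Theorem 2.2]{V}, Vaes described every finite index bimodule between two twisted generalized Bernoulli crossed products, provided that \emph{both} come from what he calls good actions of good groups. In particular, both groups need an infinite almost normal subgroup with the relative property~(T).

Later work removed all assumptions on the second factor in other situations. Plain Bernoulli actions are W$^*$-superrigid for ICC groups that are $w$-rigid \cite{Io}, nonamenable products \cite{IPV}, or nonamenable and inner amenable \cite{Dr}. All free ergodic actions of free and of nonelementary hyperbolic groups give factors with a unique Cartan subalgebra \cite{PV2,PV3}. Superrigidity up to finite index, with $2$-cocycles, was obtained for certain group factors in \cite{DV}. Very recently, Zhao \cite{Z} proved Popa's conjecture that the plain Bernoulli crossed product of every nonamenable group has a unique Cartan subalgebra. That theorem does not apply to any of the actions in \cite{V}, whose stabilizers are infinite and often nonamenable.

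\emph{In this article,} we prove a common generalization of the theorems of Vaes and Zhao.
\begin{itemize}
\item Finite index bimodules preserve Cartan subalgebras with \emph{no assumption on the second factor}. On the first factor, the relative property~(T) is replaced by nonamenability of $\Gamma\actson I$, and Vaes' transitivity and infinite orbit condition (C1) is dropped. Zhao's theorem is the case of $I=\Gamma$, the trivial cocycle and the trivial bimodule.
\item For the linear and left-right actions listed in Examples \ref{ex}, and more generally when all chains of stabilizers are finite, the Cartan subalgebra is unique \emph{if and only if} the group is nonamenable.
\item For good actions of good groups, we describe the finite index bimodules with every twisted group measure space factor.
\item The minimal condition on stabilizers \emph{cannot be omitted}, even if all other hypotheses of \cite{V} are kept.
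\end{itemize}

Our proof is self-contained, but its plan is Zhao's. From \cite{Z} we take the study of the joint spectral measure $\si$ of two Cartan subalgebras through couplings, the aim of proving that its relative square is absolutely continuous, the barrier argument behind Lemma \ref{lem.compress}, and the way these are combined with the tensor length deformation. Zhao's measure theoretic argument compares likelihood ratios on a tree. We use instead F\"ollmer's drift \cite{F} and a zero entropy argument in the spirit of \cite{KV}, which allows us to deal with translates of a configuration that share coordinates. Infinite stabilizers also make the barrier argument noncommutative, and it has to be iterated along a chain of stabilizers. The last step is the weak compactness argument of Ozawa and Popa \cite{OP}; see also \cite{B}.

\section{Preliminaries and notations}\label{sec.prelim}

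Groups are countable and act on the left. Von Neumann algebras have separable predual. For $\Gamma\actson I$ and $J\subset I$, we write $\Stab J$ for the pointwise stabilizer. The base $(X_0,\mu_0)$ is a standard probability space that is not a single atom. Given $\Omega\in Z^2(\Gamma,S^1)$, we put
$$(X,\mu)=(X_0,\mu_0)^I,\qquad A=L^\infty(X),\qquad M=A\rtimes_\Omega\Gamma ,$$
with canonical unitaries $u_g$. All crossed products by subgroups of $\Gamma$ are twisted by $\Omega$. The copy at $i\in I$ of a function $a$ on the base is denoted by $a_i$. Finite index bimodules, commensurability and Popa's relation $\prec$ are as in \cite[Sections 1 and 3]{V}.

Let $Q$ and $C$ be tracial von Neumann algebras, with $C$ abelian. The \emph{coarse part} of a $Q$-$C$-bimodule consists of the vectors $\xi$ for which $y\ot c\mapsto\langle y\xi c,\xi\rangle$ extends to a normal functional on $Q\ovt C$. It is a closed subbimodule, preserved by every unitary that commutes with $Q$ and implements an automorphism of $C$. It is non-zero as soon as one of the vector functionals dominates a non-zero normal positive functional. A bimodule is \emph{coarse} if it equals its coarse part. For abelian $Q$, this means that the joint spectral measures are absolutely continuous with respect to the product measure.

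We write $\Ent$ for Shannon entropy and $\KL$ for relative entropy. Let $(\cW,w)$ be the space $C([0,1])^I$ with the product Wiener measure and coordinate process $W$. For $u\in L^2([0,1];\ell^2(I))$, define $[u]\in\ell^2(I)$ by $[u]_i=\|u_i\|_{L^2[0,1]}$. For a standard Borel space $T$, we filter $\cW\times T$ by letting $t\in T$ be known at time $0$. The following facts about the \emph{F\"ollmer drift} are classical, see \cite{F}.

\begin{lemma}\label{lem.drift}
Let $\eta$ be a probability measure on $\cW\times T$, with $T$-marginal $m$, such that $\eta\ll w\times m$. There is a predictable $\ell^2(I)$-valued process $u$, the drift of $\eta$, with $\|u\|<\infty$ $\eta$-a.s.\ and with the following properties. Here $\eta'$ is a second such measure, with drift $u'$.
\begin{enumerate}
\item If $a$ is predictable and $\|a\|\le1$, then $\int a\,dW-\langle a,u\rangle$ has norm at most $1$ in $L^2(\eta)$.
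\item $\eta\bigl(\log\frac{d\eta}{d(w\times m)}>2R^2\bigr)\le\eta(\|u\|>R)+R^{-2}$.
\item If $\eta'\ll\eta$, then $\int\|u'-u\|^2\,d\eta'\le2\KL(\eta'|\eta)$.
\item $\int\|u'-u\|^2\,d(\eta\wedge\eta')\le4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the density martingale as $L=1+\int k\,dW$ and put $u=k/L$ where $L>0$, and $u=0$ elsewhere. By Girsanov's theorem, $B=W-\int u\,ds$ is a family of independent Brownian motions under $\eta$, which gives 1. By It\^o's formula, $\log L=\int u\,dB+\frac12\int|u|^2\,ds$. Stopping when $\int|u|^2\,ds$ exceeds $R^2$ gives 2. Similarly, the logarithm of the density process of $\eta'$ with respect to $\eta$ has increments $(u'-u)\,dB'+\frac12|u'-u|^2\,ds$. Stopping, and monotonicity of relative entropy, give 3. Finally, write $\eta\wedge\eta'=b\eta''$ with $\eta''$ a probability measure. By 3, $b\int\|u''-u\|^2\,d\eta''\le2b\log(1/b)\le1$. The same holds for $u'$, and 4 follows.
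\end{proof}

\section{Main results}\label{sec.main}

Recall the conditions of \cite[Definition 2.3]{V} on an action $\Gamma\actson I$.
\begin{itemize}
\item[(C1)] The set $I$ is infinite, the action is transitive, and $\Stab i$ has infinite orbits on $I\setminus\{i\}$.
\item[(C2)] No sequence of the form $\Stab\{i_0,\ldots,i_n\}$, $n\ge0$, is strictly decreasing.
\item[(C3)] For $g\ne e$, finitely many translates of $\Fix g$ never cover $I$.
\end{itemize}
A \emph{good action} satisfies all three. A \emph{good group} has an infinite almost normal subgroup with the relative property~(T).

\begin{definition}
An action of an infinite group $\Gamma$ on a non-empty countable set $I$ is \emph{tame} if it satisfies (C2) and
\begin{itemize}
\item[(C3$'$)] every finite index subgroup of $\Gamma$ acts faithfully on each of its orbits.
\end{itemize}
It is \emph{nonamenable} if $I$ carries no $\Gamma$-invariant mean.
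\end{definition}

Clearly, good actions are tame. We check in Section \ref{sec.proofs} that tame actions of good groups are nonamenable.

\begin{theorem}\label{thm.main}
Let $\Gamma\actson I$ be tame and nonamenable, and let $M=A\rtimes_\Omega\Gamma$, for any base and any $2$-cocycle. Let $N$ be any II$_1$ factor and $B\subset N$ any diffuse, abelian, regular subalgebra. Then every non-zero finite index $N$-$M$-bimodule contains a non-zero $B$-$A$-subbimodule of finite dimension over $A$. If $B$ is a Cartan subalgebra, it also contains one of finite dimension over $B$.
\end{theorem}

\begin{corollary}\label{cor.unique}
Let $\Gamma\actson I$ be tame.
\begin{enumerate}
\item If $\Gamma\actson I$ is nonamenable, every II$_1$ factor commensurable with $M$ has at most one Cartan subalgebra up to unitary conjugacy.
\item Assume that there is no strictly increasing infinite sequence of pointwise stabilizers. Then $M$ has a unique Cartan subalgebra up to unitary conjugacy if and only if $\Gamma$ is nonamenable.
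\end{enumerate}
\end{corollary}

\begin{examples}\label{ex}
Point 2 applies to free actions of infinite groups, to $\Gamma_0\ltimes\Z^n\actson\Z^n$ for every $\Gamma_0<\operatorname{GL}(n,\Z)$, and to a Zariski dense subgroup of $\PSL(n,\mathbb R)$, $n\ge2$, acting on any non-empty countable invariant subset of projective space. In the last two cases, stabilizers are cut out by linear equations and orbits of finite index subgroups are Zariski dense. It also applies to the left-right action $\Gamma_0\times\Gamma_0\actson\Gamma_0$ of an ICC group with the minimal condition on centralizers (see \cite[Examples 2.5]{V}), since that condition is equivalent to the maximal one.
\end{examples}

Call $\Gamma\actson I$ \emph{cocycle superrigid} if, for every base and every finite index $\Gamma_1<\Gamma$, every $1$-cocycle for $\Gamma_1\actson X$ with values in a countable or compact metrizable group is cohomologous to a homomorphism. By Popa's theorem \cite[Corollary 5.4]{P3}, as used in \cite[Section 6.1]{V}, this holds when an almost normal subgroup with the relative property~(T) has infinite orbits on $I$.

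\begin{theorem}\label{thm.super}
Let $\Gamma\actson I$ be tame, nonamenable and cocycle superrigid, for instance any tame action of a good group. Let $\Lambda\actson(Y,\nu)$ be an arbitrary free ergodic probability measure preserving action of an infinite group, and let $N=L^\infty(Y)\rtimes_\omega\Lambda$, with canonical unitaries $v_s$. If $K$ is an irreducible finite index $M$-$N$-bimodule, there exist
\begin{itemize}
\item a finite index $\Gamma_1<\Gamma$ and a homomorphism $\delta:\Gamma_1\to\Lambda$ with finite kernel and finite index image,
\item a finite-to-one $\delta$-equivariant map $\Delta:X\to Y$ such that $\Delta_*\mu$ is the normalized restriction of $\nu$ to a $\delta(\Gamma_1)$-invariant set,
\item a projective representation $\pi:\Gamma_1\to\mathcal U(k)$ whose $2$-cocycle satisfies $\Omega=\Omega_\pi\,(\omega\circ\delta)$ on $\Gamma_1$.
\end{itemize}
These data determine $K$: it is the orthogonal sum of the subspaces $u_gK_1v_s$, $g\in\Gamma/\Gamma_1$, $s\in\Lambda$, where $K_1=L^2(X;\C^k)$ and, for $\xi\in K_1$, $a\in A$, $b\in L^\infty(Y)$, $g\in\Gamma_1$,
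$$a\xi b=a\,(b\circ\Delta)\,\xi,\qquad(u_g\xi v_{\delta(g)}^*)(gx)=\pi(g)\xi(x).$$
If $M\cong N$ and $\Gamma$ has no non-trivial finite normal subgroup, the actions are conjugate.
\end{theorem}

One would like to keep only nonamenability and faithfulness in Theorem \ref{thm.main}. This is impossible.

\begin{proposition}\label{prop.counter}
There is an action of a good group satisfying (C1) and (C3) for which $M=L^\infty(\{\pm1\}^I)\rtimes\Gamma$ has an automorphism $\beta$ with $\beta(A)\not\prec A$.
\end{proposition}

We do not know whether it suffices to assume, besides nonamenability, that some finite subset of $I$ has trivial stabilizer.

\subsection*{Organization of the article and the proofs}

Sections \ref{sec.walks} and \ref{sec.ac} are measure theoretic and lead to two criteria for absolute continuity. Section \ref{sec.compress} turns absolute continuity over $A$ into coarseness over $M$. Theorem \ref{thm.main} is proved in Section \ref{sec.cartan}, and the other results in Section \ref{sec.proofs}.

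\section{Closed sets and random walks}\label{sec.walks}

Let $\Gamma\actson I$ be tame. Call $J\subset I$ \emph{closed} if $J=\Fix(\Stab J)$. Let $\cC\subset\{0,1\}^I$ be the family of closed sets and $\cC_0=\cC\setminus\{I\}$. Identifying maps with their graphs, let $\overline\Gamma$ be the closure of $\Gamma$ in $\{0,1\}^{I\times I}$.

\begin{lemma}\label{lem.closed}
\begin{enumerate}
\item Some finite $F_0\subset I$ has trivial stabilizer. The action $\Gamma\actson X$ is essentially free and weakly mixing.
\item The set $\cC_0$ is countable and compact. Its only element with a finite $\Gamma$-orbit is $\emptyset$.
\item Every element of $\overline\Gamma$ is of the form $g|_J$ with $g\in\Gamma$, $J\in\cC$. So $\overline\Gamma$ is countable.
\end{enumerate}
\end{lemma}
\begin{proof}
By (C2), every $J\subset I$ has a finite subset $F_J$ with $\Stab F_J=\Stab J$. Take $F_0=F_I$. By (C3$'$), all orbits are infinite, which gives weak mixing. An element with finite support has a conjugate fixing $F_0$ and is therefore trivial. This gives freeness.

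A closed set $J$ is determined by $F_J$, so $\cC$ is countable. If $J_n\in\cC_0$ and $J_n\to J$, then eventually $F_J\subset J_n$, so that $\Fix(\Stab J)\subset J_n$. Hence $J\in\cC_0$. If $J\in\cC_0$ has a finite orbit, the setwise stabilizer of $J$ has finite index and does not act faithfully on $J$. So $J=\emptyset$.

If $g_n\to\vphi$, then $\vphi$ is a partial injection, whose domain $J$ consists of the $i$ for which $g_ni$ is eventually constant. The $g_n$ eventually agree on $F_J$, and hence on $\Fix(\Stab J)$. This proves 3.
\end{proof}

\begin{notation}\label{not.setting}
Until the end of Section \ref{sec.ac}, $\Gamma\actson I$ is tame and nonamenable, and $\Lambda\actson(Y,\nu)$ is an ergodic probability measure preserving action, not necessarily free. The group $G=\Gamma\times\Lambda$ acts on $Z=X\times Y$, and on $I$ through $\Gamma$. We fix a $G$-quasi-invariant probability measure $\si=\int\si_y\,d\nu(y)$ on $Z$ such that
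\begin{itemize}
\item[(P1)] its $Y$-marginal is $\nu$ and its $X$-marginal is at most $C_0\mu$ for a constant $C_0$,
\item[(P2)] $L^\infty(Z,\si)^\Gamma=L^\infty(Y)$,
\item[(P3)] $L^\infty(Z,\si)^\Lambda$ has a faithful normal $\Gamma$-invariant state.
\end{itemize}
By (P2), almost every $\si_y$ is $\Gamma$-ergodic, and $\si$ is $G$-ergodic.

Fix a measure preserving map from Wiener space to $X_0$. It induces an equivariant map $\cW\to X$. A random $x\in X$ with absolutely continuous law is always \emph{lifted} to $W\in\cW$ using the conditional measures of $w$, independently of everything else. In this way, measures $\ll\si$ lift equivariantly to $\widetilde Z=\cW\times Y$, and we keep their names.
\end{notation}

A \emph{walk} is a family of measures $(c_\gamma)_{\gamma\in G}$ on $Z$, each equivalent to $\si$, with $\sum_\gamma c_\gamma=\si$ and $\gamma_*c_\gamma=c_{\gamma^{-1}}$. The probabilities $p(z,\gamma)=\frac{dc_\gamma}{d\si}(z)$ define a stationary, reversible, ergodic Markov chain $z_k=\gamma_kz_{k-1}$. We denote by $v_k$ the $\Lambda$-component of the step $\gamma_k$, and by $h_k$ the $\Gamma$-component of the product $\gamma_k\cdots\gamma_1$. If $G$ acts on a countable set $S$, then $(Pf)(z)=\sum_\gamma p(z,\gamma)\gamma^{-1}f(\gamma z)$ is a self-adjoint contraction on $L^2(\widetilde Z;\ell^2(S))$ and
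\begin{equation}\label{eq.dirichlet}
2\langle(1-P)f,f\rangle=\sum_\gamma\int\|f(\gamma z)-\gamma f(z)\|^2\,dc_\gamma(z).
\end{equation}

We use the following coupling principle \cite{Th}. If two finite measures $\al,\beta$ agree on the invariant sets of a countable group $L$, then $\al=\sum_{l\in L}\al_l$ and $\beta=\sum_{l\in L}l_*\al_l$ for positive measures $\al_l$. Indeed, enumerate $L$ and take each $\al_l$ as large as the remaining parts of $\al$ and $\beta$ allow. The final remainders live on disjoint invariant sets and therefore vanish.

Fix a symmetric probability measure $q$ with full support on $\Lambda$.

\begin{lemma}\label{lem.walk}
There is a walk $c$ with $\sum_gc_{(g,v)}=q(v)\si$ for all $v\in\Lambda$. Moreover, there are a finite set $E\subset G$, a non-negligible $Z_0\subset Z$ and $\kappa>0$ such that, for all $f\in L^2(\widetilde Z;\ell^2(I))$,
\begin{equation}\label{eq.gap}
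\kappa\int_{Z_0}\|f\|^2\,d\si\le\sum_{\gamma\in E}\int\|f(\gamma z)-\gamma f(z)\|^2\,dc_\gamma(z).
\end{equation}
\end{lemma}
\begin{proof}
Fix $v$. Choose $\eps_g>0$ with sum less than $1$ and put $\al_g=\eps_g(\si\wedge(g,v)^{-1}_*\si)$. The measures $v_*(\si-\sum\al_g)$ and $\si-\sum(g,v)_*\al_g$ have the same $Y$-marginal. By (P2) and the coupling principle, there are $b_{(g,v)}\ge\al_g$ with $\sum_gb_{(g,v)}=\si=\sum_g(g,v)_*b_{(g,v)}$. For $\gamma=(g,v)$, put $c_\gamma=\frac12q(v)(b_\gamma+\gamma^{-1}_*b_{\gamma^{-1}})$.

By nonamenability, some symmetric probability measure $r$ on $\Gamma$ acts on $\ell^2(I)$ with norm at most $1/8$. By (P3), some probability measure $\si'\sim\si$ is $\Gamma$-invariant on the $\Lambda$-invariant sets. The coupling principle and symmetrization give measures $c'_\gamma$ with $\sum_vc'_{(g,v)}=r(g)\si'$ and $\gamma_*c'_\gamma=c'_{\gamma^{-1}}$. Writing $F_i=\|f(\cdot)_i\|_{L^2(\si')}$, the Cauchy--Schwarz inequality gives
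\begin{equation}\label{eq.cs}
\sum_\gamma\int|\langle f(\gamma z),\gamma f(z)\rangle|\,dc'_\gamma\le\sum_{g,i}r(g)F_{gi}F_i\le\tfrac18\int\|f\|^2\,d\si'.
\end{equation}
Choose a finite symmetric $E$ and $R>0$ such that the measures $c''_\gamma=c'_\gamma\wedge Rc_\gamma$, $\gamma\in E$, have total mass more than $1/2$. Regard them as a measure on edges $(z,\gamma z)$. As in \cite{BLS}, we repeatedly delete points of small degree. Put $Z^0=Z$ and
$$Z^{n+1}=\Bigl\{z\in Z^n\;\Big|\;\sum_{\gamma\in E}1_{Z^n}(\gamma z)\frac{dc''_\gamma}{d\si'}(z)\ge\tfrac14\Bigr\}.$$
Step $n$ deletes edges of mass at most $\frac12\si'(Z^n\setminus Z^{n+1})$. So $Z^\infty=\bigcap_nZ^n$ is non-negligible, and its points have degree at least $1/4$ inside $Z^\infty$. Expand the square and apply \eqref{eq.cs} to $1_{Z^\infty}f$. The integral of $\|f(\gamma z)-\gamma f(z)\|^2$ over the $c''$-edges inside $Z^\infty$ is then at least $(\frac12-\frac14)\int_{Z^\infty}\|f\|^2\,d\si'$. Take for $Z_0$ a non-negligible subset of $Z^\infty$ on which $d\si'/d\si$ is bounded below.
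\end{proof}

The steps of $c$ may have infinite entropy, so we also need approximations $c^m$. Choose symmetric functions $\lambda_m:G\to(0,1]$, equal to $1$ on $E$ and tending to $1$ pointwise, and put $c^m_\gamma=\lambda_m(\gamma)c_\gamma$ for $\gamma\ne e$. Put the remaining mass in $c^m_e$. If each $\lambda_m$ decays fast enough, $c^m$ is a walk with $\Ent(\gamma_1)<\infty$. It satisfies \eqref{eq.gap}. Let $q_m(z,\cdot)$ be the law of $v_1$ given $z_0=z$ for this walk. Since $q_m(z,v)\le q(v)$ for $v\ne e$, while $q_m(z,e)\to q(e)$, we get
\begin{equation}\label{eq.dm}
d_m:=\int\KL(q_m(z,\cdot)\,|\,q)\,d\si(z)\to0 .
\end{equation}

\begin{lemma}\label{lem.escape}
The following holds, where 2 and 3 refer to any one of the walks $c^m$.
\begin{enumerate}
\item If $f:Z\times\cC\to[0,1]$ is $G$-invariant and $\sum_Jf(\cdot,J)\le1$, then $f(\cdot,J)=0$ for $J\ne\emptyset,I$.
\item For $i\in I$, the variables $N_l=\max_{J\in\cC_0}\#\{0\le k<l\mid h_k^{-1}i\in J\}$ satisfy $\E(N_l)/l\to0$.
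\item If $f\in L^2(\widetilde Z;\ell^2(I))$ is supported over $Z_0$, then $\E\|\sum_{k<n}h_k^{-1}f(z_k)\|^2\le4n\|f\|^2/\kappa$ along the lifted chain.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Each $f(\cdot,J)$ is $\Lambda$-invariant. The state in (P3) turns $f$ into a summable $\Gamma$-invariant function on $\cC$. Apply Lemma \ref{lem.closed}.

2. Fix $J\in\cC_0$. The probability measures on $Z\times\cC_0$ with marginal $\si$ form a weak$^*$ compact subset of the dual of $L^1(Z;C(\cC_0))$. A limit point of the Ces\`aro averages of the laws of $(z_k,h_kJ)$ is stationary. Since $\cC_0$ is countable, it has a density $f\in L^2(Z;\ell^2(\cC_0))$, and $Pf=f$. By \eqref{eq.dirichlet} and 1, it is concentrated on $Z\times\{\emptyset\}$. So $\PP(i\in h_kJ)\to0$ in Ces\`aro mean.

Call $k$ a hit if $i\in h_kJ$, and fix $\eps>0$. By Fatou's lemma, almost surely every $J\in\cC_0$ has fewer than $\eps l$ hits in $[0,l)$ for some $l$. By compactness, $l$ is bounded by a finite random variable $\ell$ not depending on $J$. Take $\ell_0$ with $\PP(\ell>\ell_0)<\eps$. Now scan $[0,l)$ from the left. At a time where the shifted variable $\ell$ is at most $\ell_0$, skip an interval of length at most $\ell_0$ with hit frequency below $\eps$. At other times, advance by one. This gives $\E(N_l)\le\eps(l+\ell_0)+\eps l$.

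3. The left hand side equals $\langle f',f\rangle$, where $f'=\Phi(P)f$ and $\Phi(s)=\sum_{k,l<n}s^{|k-l|}$. On $[-1,1]$ we have $\Phi\ge0$ and $(1-s)\Phi(s)\le2n$. By \eqref{eq.gap},
$$\langle f',f\rangle^2\le\|1_{Z_0}f'\|^2\|f\|^2\le\tfrac2\kappa\langle(1-P)f',f'\rangle\|f\|^2\le\tfrac{4n}\kappa\langle f',f\rangle\|f\|^2 ,$$
which is the required estimate.
\end{proof}

\section{Two criteria for absolute continuity}\label{sec.ac}

For plain Bernoulli actions, the next theorem corresponds to \cite[Sections 5--7]{Z}.

\begin{theorem}\label{thm.ac}
In the setting of Notation \ref{not.setting}, the following holds.
\begin{enumerate}
\item If almost every $\si_y$ is nonatomic, then $\Sigma:=\int\si_y\times\si_y\,d\nu(y)\ll\mu\times\mu$.
\item Let $\iota_n$ be probability measures on $Y\times Y$ with both marginals $\nu$. Assume that $\|(v\times v)_*\iota_n-\iota_n\|\to0$ for all $v\in\Lambda$ and that $\int|d(y)-d(y')|^2\,d\iota_n\to0$ for all $d\in L^\infty(Y)$. If $\int\si_y\times\delta_{y'}\,d\iota_n(y,y')\ll\mu\times\nu$ for all $n$, then $\si\ll\mu\times\nu$.
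\end{enumerate}
\end{theorem}

Both parts rest on the following lemma. It says that a variable $t$ which can be updated along the walk at bounded cost carries a bounded amount of information about $x$.

\begin{lemma}\label{lem.tight}
Let a countable group $L$ act on a standard Borel space $T$. For every $n$, let $(z,\gamma,t,t')$ be a random element of $Z\times G\times T\times T$, where $z=(x,y)$ and $(z,t)$ has law $\si(dz)\beta_n(z,dt)$. Let $\eta_n$ and $m_n$ be the laws of $(x,t)$ and $t$. Assume that
\begin{itemize}
\item[(a)] $\eta_n\ll\mu\times m_n$,
\item[(b)] the laws of $(z,\gamma,t)$ and of $(\gamma z,\gamma^{-1},t')$ are both within $o(1)$ of $c_\gamma(dz)\beta_n(z,dt)$ in total variation,
\item[(c)] for every $\eps>0$, there is a finite $L_0\subset L$ with $\limsup_n\PP(t'\notin L_0t)<\eps$.
\end{itemize}
Then for every $\eps>0$ there is an $R$ such that, for all Borel sets $U_n\subset X\times T$,
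$$\limsup_n\eta_n(U_n)\le\eps+R\limsup_n(\mu\times m_n)(U_n).$$
\end{lemma}
\begin{proof}
Call a sequence of variables $\xi_n$ tight if $\lim_R\limsup_n\PP(\xi_n>R)=0$. Lift $\eta_n$ to $\cW\times T$ and let $u(\cdot,\cdot)$ be its drift. Abbreviate $u=u(W,t)$ and $u'=u(\gamma W,t')$. By Lemma \ref{lem.drift}.2, it suffices to prove that $\|u\|$ is tight.

Fix $\gamma_0=(g,v)$ and $l\in L$. The measure $\eta_n'=(g,l)^{-1}_*\eta_n$ has drift $g^{-1}u(gW,lt)$. By (b), the law of $(W,t)$ restricted to the event $\{\gamma=\gamma_0,\ t'=lt\}$ is dominated by $\eta_n\wedge\eta'_n$, up to a measure of mass $o(1)$. Finitely many such events cover all but an arbitrarily small probability. So Lemma \ref{lem.drift}.4 shows that $\|u'-\gamma u\|$ is tight.

The map $u\mapsto u_R=u/\max(R,\|u\|)$ is $R^{-1}$-Lipschitz with values in the unit ball. Define $f\ge0$ coordinatewise by $f(z)^2=\E([u_R]^2\mid z)$. We have $\|f(\gamma z)-\gamma f(z)\|^2\le\|f(\gamma z)^2-\gamma f(z)^2\|_1$. By (b), in this expression $f(z)^2$ and $f(\gamma z)^2$ may be replaced by the conditional expectations of $[u_R]^2$ and $[u'_R]^2$ given $(z,\gamma)$, with a mean error $o(1)$. So \eqref{eq.gap} gives
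$$\kappa\,\PP(z\in Z_0,\ \|u\|\ge R)\le2\,\E\min\bigl(2,\|u'-\gamma u\|/R\bigr)+o(1).$$
Thus $1_{Z_0}(z)\|u\|$ is tight. By (b), so is $1_{Z_0}(\gamma z)\|u'\|$, and hence $1_{Z_0}(\gamma z)\|u\|$. Using (b) again, together with $p(z,\gamma_0)>0$, we find that $1_{Z_0}(\gamma_0z)\|u\|$ is tight for every fixed $\gamma_0\in G$. The translates of $Z_0$ cover $Z$ almost everywhere, so $\|u\|$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ac}.2]
Let $(z,\gamma)$ be a step of $c$, with $\gamma=(g,v)$. Sample $t\in Y$ from $\iota_n(\,\cdot\mid y)$ and put $t'=vt$. The error in (b) is at most $\sum_vq(v)\|(v\times v)_*\iota_n-\iota_n\|$, so Lemma \ref{lem.tight} applies. For every finite union $U$ of rectangles, $\eta_n(U)\to\si(U)$. Hence $\si(U)\le\eps+R(\mu\times\nu)(U)$, and $\si\ll\mu\times\nu$.
\end{proof}

For the first part, we show that a singular $\si$ leaves little freedom to the $\Gamma$-component of the walk once its $\Lambda$-component is known.

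\begin{lemma}\label{lem.entropy}
Assume that $\si\perp\mu\times\nu$. Consider one of the walks $c^m$ and let $\cG_n$ be the $\si$-algebra generated by $z_0,v_1,\ldots,v_n$. Then $\Ent(h_n\mid\cG_n)/n\to0$.
\end{lemma}
\begin{proof}
Put $H=\Ent(\gamma_1)$. Conditional probabilities of discrete variables are evaluated at their realized values. By the Markov property, $-\log\PP(v_1,\ldots,v_n,h_n\mid z_0)$ is subadditive, so Kingman's theorem applies to it. Next, $-\log\PP(v_1,\ldots,v_n\mid z_0)$ is the sum over $k$ of the information of $v_k$ given $v_1,\ldots,v_{k-1}$ and the whole past up to time $0$. After a shift by $k$, these conditioning $\si$-algebras decrease. The information functions then converge in $L^1$, and the mean ergodic theorem applies. Taking the difference, $-\frac1n\log\PP(h_n\mid\cG_n)$ converges in $L^1$ to a constant $\delta\le H$. Suppose that $\delta>0$. Then
\begin{equation}\label{eq.smb}
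\PP(h_n\in S_n)\to0\quad\text{for all $\cG_n$-measurable $S_n\subset\Gamma$ with $|S_n|\le e^{\delta n/2}$.}
\end{equation}
Put $\beta=\delta/(4H+4)$ and $T_n=\{k\mid n-\lfloor\beta n\rfloor\le k<n\}$.

\smallskip
{\it Claim.} If $I_n\subset I$ is $\cG_n$-measurable with $|I_n|=O(n^3)$, then $\E\,\#\{k\in T_n\mid h_k^{-1}i\in I_n\}=o(n)$ for every $i\in I$.

By the ergodic theorem, with probability tending to $1$ the last $\lfloor\beta n\rfloor$ steps form one of at most $e^{\delta n/4}$ prescribed sequences. Cut $T_n$ into blocks of a fixed length $l$, ignoring the remainder. For the block starting at $b$, consider the points $h_bh_k^{-1}i$, where $k$ runs over the times in the block with $h_k^{-1}i\in I_n$. If this set has trivial stabilizer, then $h_b$, and hence $h_n$, is determined by the last steps, by $b$, by these times and by the values $h_k^{-1}i$. This leaves at most $e^{\delta n/4}n(|I_n|+1)^l$ possibilities. By \eqref{eq.smb}, with probability tending to $1$ this happens for no block. Each of our sets is then contained in an element of $\cC_0$, so that each block contributes at most a shifted copy of $N_l$. Letting $l\to\infty$, the claim follows from Lemma \ref{lem.escape}.2.

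\smallskip
Fix a large $R$ and put $\al=\si(Z_0)$. For a finite partition $\cP$ of $Y$, let $u$ be the drift of the law of $(W,\cP(y))$ under $\si$. Since $\si$ is singular, the density of this law tends to infinity $\si$-a.e.\ along a generating sequence of partitions. By Lemma \ref{lem.drift}.2, we can choose $\cP$ and a finite $F\subset I$ with $\si(\|1_Fu\|\ge R)>1-\al/2$. Let $a=a(W,\cP(y))$ be the process $R^{-1}1_Fu$, set to zero once its norm has reached $1$. Then $\|a\|\le1$ and $\langle a,u\rangle\ge0$, and $\langle a,u\rangle=R$ with probability more than $1-\al/2$.

Fix a positive integer $r\ge\log|\cP|$. Take $r$ copies $(z^j_k)_{k\le n}$ of the chain, conditionally independent given $\cG_n$. They share the initial point, whose $X$-coordinate we lift to $W$, and the $Y$-coordinates $y_k$. Call $(h^j_k)^{-1}F$, $k\in T_n$, the windows of the $j$-th copy. Let $I_n$ be the set of points that lie in a window of a given copy with $\cG_n$-conditional probability at least $n^{-2}$. Then $|I_n|\le n^3|F|$. The probability that windows of two given copies meet outside $I_n$ is at most $|F|/n$. By the claim, the expected number of windows that meet a window of another copy is $o(n)$.

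Let $t$ record all steps of all copies and the atoms $\cP(y_k)$, $k\in T_n$. Let $U$ be the drift of the law of $(W,t)$. By Lemma \ref{lem.drift}.3 and (P1),
$$\E\|U\|^2\le2\Ent(t)+2\log C_0\le2rn(H+1)+2\log C_0 .$$
The process $a_{jk}=(h_k^j)^{-1}a(h^j_kW,\cP(y_k))$ is predictable given $t$ and is supported in the corresponding window. Its stochastic integral is $\int a\,dW$ evaluated at $(h^j_kW,\cP(y_k))$, and $(h^j_kW,y_k)$ has law $\si$. Applying Lemma \ref{lem.drift}.1 twice, $\langle a_{jk},U\rangle$ differs from $\langle a,u\rangle(h^j_kW,\cP(y_k))$ by at most $2$ in $L^2$.

Let $\chi_{jk}$ be the indicator of the event that $z^j_k\in Z_0$ and that the window with index $(j,k)$ meets no window of another copy. Put $\Xi=\sum_j\sum_{k\in T_n}\chi_{jk}a_{jk}$. We have shown that
$$\E\langle\Xi,U\rangle\ge r\beta n(\al R/2-2)-o(n).$$
The contributions of distinct copies to $\Xi$ have disjoint supports. So Lemma \ref{lem.escape}.3, applied to $f=1_{Z_0}[a]$, gives $\E\|\Xi\|^2\le4rn/\kappa$. By the Cauchy--Schwarz inequality, letting $n\to\infty$,
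$$\beta(\al R/2-2)\le\bigl(8(H+1)/\kappa\bigr)^{1/2}.$$
This is absurd for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ac}.1]
By ergodicity, $\si$ is either absolutely continuous or singular with respect to $\mu\times\nu$. In the first case there is nothing to prove. So Lemma \ref{lem.entropy} applies.

\smallskip
{\it Construction of pairs.} Run $c^m$ for $n$ steps, and take a second copy $(z'_k)$, conditionally independent given $\cG_n$ and $h_n$. The chain is reversible and this conditioning is symmetric in time, so the law of the pair is invariant under time reversal. Put $t_k=h'_kh_k^{-1}\in\Gamma$, so that $z'_k=t_kz_k$.

Let $p_m(z,g|v)$ and $p(z,g|v)$ be the conditional probabilities of the step $(g,v)$ given $z$ and $v$, for $c^m$ and for $c$. Compare our pair with the Markov chain that starts from the same point, picks $v$ with law $q$, and then picks $g,g'$ independently with laws $p_m(z,\cdot|v)$ and $p_m(z',\cdot|v)$. The likelihood ratio is
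$$\prod_{k=1}^n\frac{q_m(z_{k-1},v_k)\,q_m(z'_{k-1},v_k)}{q(v_k)^2}\;\cdot\;\frac{\prod_kq(v_k)}{\PP(v_1,\ldots,v_n\mid z_0)}\;\cdot\;\frac1{\PP(h_n\mid\cG_n)}\;.$$
The logarithm of the middle factor has non-positive mean. So the relative entropy is at most $2nd_m+\Ent(h_n\mid\cG_n)$. By \eqref{eq.dm} and Lemma \ref{lem.entropy}, we can choose $n=n(m)$ such that this is $o(n)$ as $m\to\infty$.

Let $(z,t)=(z_k,t_k)$ for a uniformly random $0\le k<n$, and let $(g,v)$, $(g',v)$ be the next steps. Both $z$ and $tz$ have law $\si$. By the chain rule, Pinsker's inequality and $p_m\to p$,
\begin{itemize}
\item[(i)] given $(z,t)$, the law of $(v,g,g')$ is $q(v)\,p(z,g|v)\,p(tz,g'|v)$, up to a mean error $o(1)$ in total variation.
\end{itemize}
By time reversal,
\begin{itemize}
\item[(ii)] $(z,t,v,g,g')$ and $((g,v)z,\,g'tg^{-1},\,v^{-1},g^{-1},g'^{-1})$ have the same law.
\end{itemize}
Hence Lemma \ref{lem.tight} applies, with $T=\Gamma$, $L=\Gamma\times\Gamma$ and $t'=g'tg^{-1}$. Condition (a) holds because $T$ is countable.

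\smallskip
{\it The limit.} Pass to a subsequence along which the laws of $(z,tz,t)$ converge to a measure $\Pi$ on $Z\times Z\times\overline\Gamma$, for some compact model of $Z$. The first two marginals are fixed, so convergence holds on all $f\ot f'\ot\psi$ with $f,f'\in L^\infty(\si)$ and $\psi\in C(\overline\Gamma)$. In particular, the two $Y$-coordinates agree $\Pi$-a.e. By (i) and (ii), the transformation $(z,z',\vphi)\mapsto((g,v)z,(g',v)z',g'\vphi g^{-1})$ sends
\begin{equation}\label{eq.balance}
p(z,g|v)\,p(z',g'|v)\,\Pi\qquad\text{to}\qquad p(z,g^{-1}|v^{-1})\,p(z',g'^{-1}|v^{-1})\,\Pi .
\end{equation}
The marginal $\Pi_0$ on $Z\times Z$ has the same property. Let $Q$ be the self-adjoint Markov operator on $L^2(\si)$ given by $p(z,g|e)$. By (P2), and because $p(z,g|e)>0$ for all $g$ including $e$, the powers $Q^k$ converge strongly to the conditional expectation onto $L^2(Y)$. Summing \eqref{eq.balance} over $g,g'$ with $v=e$ gives $\Pi_0(Qf\ot Qf')=\Pi_0(f\ot f')$. So $\Pi_0$ is the relatively independent joining over $Y$, and its image in $X\times X$ is $\Sigma$.

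Since $\overline\Gamma$ is countable, $\Pi$ has a density $f(z,z',\vphi)$ with respect to $\Pi_0$ times counting measure. By \eqref{eq.balance}, $f$ is invariant under $\Gamma\times\Gamma\times\Lambda$. The sum of $f$ over the $\vphi$ with a given domain $J\in\cC$ is invariant under $z'\mapsto g'z'$, so it only depends on $z$ and $J$. By Lemma \ref{lem.escape}.1, almost surely $\vphi=\emptyset$ or $\vphi\in\Gamma$. Moreover,
$$\sum_{g\in\Gamma}f(z,g^{-1}z',e)=\sum_{g\in\Gamma}f(z,z',g)\le1 .$$
So each set $\{z'\mid f(z,z',e)>\eps\}$ meets almost every $\Gamma$-orbit in finitely many points. It is negligible, because $\si_y$ is ergodic and nonatomic. We conclude that $\vphi=\emptyset$ almost surely. In other words, $\PP(tF\cap F\ne\emptyset)\to0$ for every finite $F\subset I$.

\smallskip
{\it Conclusion.} Let $U\subset X\times X$ be a finite union of rectangles depending on the coordinates in a finite set $F$. Put $U'=\{(x,t)\mid tF\cap F=\emptyset,\ (x,tx)\in U\}$. Every $t$-section of $U'$ has $\mu$-measure at most $(\mu\times\mu)(U)$, while $\PP((x,t)\in U')\to\Sigma(U)$. Lemma \ref{lem.tight} gives $\Sigma(U)\le\eps+R(\mu\times\mu)(U)$, with $R$ independent of $U$. So $\Sigma\ll\mu\times\mu$.
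\end{proof}

\section{Compressions along a chain of stabilizers}\label{sec.compress}

Let $\Gamma'<\Gamma$ and $i\in I$, and let $B_0\subset B_1$ be abelian tracial von Neumann algebras. Let $b\in B_1$ be a self-adjoint contraction with $E_{B_0}(b)=0$. Put
$$P=B_0^I\rtimes\Gamma',\qquad R=B_1^I\rtimes\Gamma',\qquad R^\circ=B_1^I\rtimes(\Gamma'\cap\Stab i).$$
The barrier function and the trace estimate in the next proof are those of \cite[Theorem 4.1]{Z}, where $R^\circ$ is abelian.

\begin{lemma}\label{lem.compress}
There is a constant $\lambda\ge1/4$ and, for $0<\theta<1$, a constant $C_\theta$ with the following property. For every projection $p\in P$, there is a self-adjoint contraction $T\in R^\circ$ with
$$pTp\le2\theta p\qquad\text{and}\qquad\|T-\lambda b_i\|_2^2\le C_\theta\,\tau(p).$$
\end{lemma}
\begin{proof}
For $\eps>0$, put $f(s)=\eps^{-1}(\frac\pi2+\arctan(s/\eps))$, so that $f'(s)=(s^2+\eps^2)^{-1}$ and $f(-\theta)\le1/\theta$. The function $f(s)+sf'(s)$ increases from $0$, so $-sf'(s)\le f(s)$. Let $L,U$ be self-adjoint elements of a tracial algebra with unit $p$, with $\|U\|\le1$. The second derivative at $0$ of $\delta\mapsto\tau(f(L+\delta U-\theta\delta^2p))$ is $-2\tau(f'(L)ULf'(L)U)-2\theta\tau(f'(L))$. Writing $f'$ as a difference of resolvents bounds the third derivative. So for $0\le\delta\le1$,
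\begin{equation}\label{eq.taylor}
\begin{split}
\tau(f(L+\delta U-\theta\delta^2p))\le{}&\tau(f(L))+\delta\,\tau(f'(L)U)\\
&+\delta^2\tau\bigl(f'(L)(Uf(L)U-\theta p)\bigr)+C(\eps)\delta^3\tau(p),
\end{split}
\end{equation}
where $C(\eps)$ only depends on $\eps$. For large $n$, take $\delta=n^{-1/2}\le1/2$ and $\eps=\eps_n\to0$ with $C(\eps_n)\le\sqrt n$.

Let $d_1,\ldots,d_n$ be independent fair signs. Put $S_0=0$ and $S_{j+1}=S_j+\delta(1-S_j^2)d_{j+1}$, so that $|S_j|<1$. Since $\E S_{j+1}^2\ge\E S_j^2+\frac1n(1-\E S_j^2)^2$, we have $\lambda_n:=\E S_n^2\ge1/4$. Equip $B_2=B_1\ot L^\infty(\{\pm1\}^n)$ with the trace of density $1+b\ot S_n$. It restricts to the given trace on $B_1$, and to the product trace on $B_0\ot L^\infty(\{\pm1\}^n)$. Also $E_{B_1}(S_n)=\lambda_nb$.

We work in $B_2^I\rtimes\Gamma'$. Let $Q_j$ be generated by $P$ and by the first $j$ signs at all points of $I$. Let $Q_j^\circ\subset Q_j$ be the corresponding crossed product by $\Gamma'\cap\Stab i$. From now on, $d_j$ and $S_j$ denote the copies at $i$. Then $d_{j+1}$ commutes with $Q_j^\circ$, and the Fourier expansion shows that
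\begin{equation}\label{eq.signs}
E_{Q_j}(d_{j+1})=0,\qquad E_{Q_j}(d_{j+1}\,y\,d_{j+1})=E_{Q_j^\circ}(y)\quad\text{for }y\in Q_j .
\end{equation}
Starting from $T_0=0$, define self-adjoint elements $T_j\in Q_j^\circ$ as follows, where $f(L_j)$ is computed in $pQ_jp$:
\begin{gather*}
L_j=pT_jp-\theta(1+j/n)p,\qquad y_j=E_{Q_j^\circ}(f(L_j)),\qquad r_j=(1-T_j^2)^{1/2},\\
e_j=1_{[0,\theta]}(r_jy_jr_j),\qquad k_j=r_je_jr_j,\qquad T_{j+1}=T_j+\delta k_jd_{j+1}.
\end{gather*}
Since $0\le k_j\le1-T_j^2$ and $\delta\le1/2$, all $T_j$ are contractions. By construction, $k_jy_jk_j\le\theta$. So by \eqref{eq.signs}, $U=pk_jd_{j+1}p$ satisfies $E_{Q_j}(U)=0$ and $E_{Q_j}(Uf(L_j)U)=pk_jy_jk_jp\le\theta p$. As $L_{j+1}=L_j+\delta U-\theta\delta^2p$, summing \eqref{eq.taylor} gives
$$\tau(y_j)=\tau(f(L_j))\le(\theta^{-1}+1)\tau(p)\quad\text{for all }j\le n .$$
This has two consequences. First, $f\ge\pi/(2\eps_n)$ on $[0,\infty)$, so $\tau((L_n)_+)\to0$. Second, $\tau(1-e_j)\le\theta^{-1}(\theta^{-1}+1)\tau(p)$. Since
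\begin{align*}
\|S_{j+1}-T_{j+1}\|_2^2&=\|S_j-T_j\|_2^2+\tfrac1n\|1-S_j^2-k_j\|_2^2\\
&\le(1+\tfrac8n)\|S_j-T_j\|_2^2+\tfrac2n\tau(1-e_j),
\end{align*}
we get $\|S_n-T_n\|_2^2\le C_\theta\tau(p)$. Now $E_R(T_n)\in R^\circ$, $E_R(S_n)=\lambda_nb_i$ and $pE_R(T_n)p\le2\theta p+E_R((L_n)_+)$. Let $T$ and $\lambda$ be the weak limits of $E_R(T_n)$ and $\lambda_n$ along a fixed free ultrafilter.
\end{proof}

\begin{lemma}\label{lem.onestep}
Let $C$ be abelian and let $\cH$ be an $R$-$C$-bimodule whose coarse part as a $P$-$C$-bimodule is zero. Then $b_i$ vanishes on the coarse part of the $R^\circ$-$C$-bimodule $\cH$.
\end{lemma}
\begin{proof}
Let $\xi$ be a unit vector in the latter subspace. The bimodules $_P\cH_C$ and $L^2(P)\ot L^2(C)$ are disjoint. By Kaplansky's theorem and functional calculus, there are projections $e=\sum_kp_k\ot c_k$, with $(c_k)$ a finite partition of $1$ in $C$, for which $(\tau\ot\tau)(e)$ and $\|\xi-e\xi\|$ are arbitrarily small. Apply Lemma \ref{lem.compress} to each $p_k$ and put $T=\sum_kT_k\ot c_k$. Then $\langle T\xi,\xi\rangle\le2\theta+2\|\xi-e\xi\|$, while $T-\lambda b_i\ot1$ is bounded and small in $L^2(R^\circ\ovt C)$. By normality, $\lambda\langle b_i\xi,\xi\rangle\le2\theta$. This holds for all $\theta$, and for $-b$ as well. As the subspace is invariant under $b_i\in R^\circ$, the lemma follows.
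\end{proof}

We use the following model of the tensor length deformation (cf.\ \cite{P1,IPV}). Put $X'=(X_0\times[0,1])^I$, $\cK=L^2(X')$ and $\widetilde M=L^\infty(X'\times X)\rtimes\Gamma$. For $0<\rho<1$, let $\al_\rho:M\to\widetilde M$ be the trace preserving embedding that fixes the $u_g$ and replaces $x_i$ by its independent copy in $X'$ whenever the $i$-th $[0,1]$-coordinate exceeds $\rho$. Then $\|\al_\rho(a)-a\|_2\to0$ as $\rho\to1$. The map $\theta_\rho=E_M\circ\al_\rho$ multiplies $au_g$ by $\rho^k$ when $a$ is a product of $k$ centered functions at distinct coordinates.

For a bimodule $V$ with left algebra $M$, the algebra $\widetilde M$ acts on $L^2(\widetilde M)\ot_MV=\cK\ot V$. Let $V_\rho$ be the closed span of $\al_\rho(M)(1\ot V)$, with $M$ acting through $\al_\rho$.

\begin{proposition}\label{prop.coarse}
Assume that a finite subset of $I$ has trivial stabilizer. Let $C$ be abelian and let $V$ be a non-zero $M$-$C$-bimodule that is coarse as an $A$-$C$-bimodule. Then the $M$-$C$-bimodule $V_\rho$ has a non-zero coarse part for every $0<\rho<1$.
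\end{proposition}
\begin{proof}
Take distinct $i_1,\ldots,i_k$ such that the groups $\Gamma_l=\Stab\{i_1,\ldots,i_l\}$ descend from $\Gamma_0=\Gamma$ to $\Gamma_k=\{e\}$. Give each point of $I$ an independent colour in $\{0,\ldots,k\}$, where $0$ has probability $\rho$ and every other colour has probability $(1-\rho)/k$. Let $B_l\subset L^\infty(\{0,\ldots,k\}\times X_0)$ be generated by the colour and by the functions $1_{\{0,\ldots,l\}}\ot a$. Put $R_l=B_l^I\rtimes\Gamma_l$. Let $e_l$ be the indicator of the event that $i_j$ has colour $j$ for all $j\le l$. It is central in $B_k^I\rtimes\Gamma_l$. Finally, put
$$\cH=L^2(B_k^I\rtimes\Gamma)\ot_MV=L^2(\{0,\ldots,k\}^I)\ot V .$$

We show by downward induction that the $R_l$-$C$-bimodule $e_l\cH$ has a non-zero coarse part. For $l=k$, this is the hypothesis. Suppose that it holds for $l$ and fails for $l-1$. Apply Lemma \ref{lem.onestep} to $e_{l-1}\cH$, with the group $\Gamma_{l-1}$, the point $i_l$, the inclusion $B_{l-1}\subset B_l$ and $b=1_{\{l\}}\ot a$. Here $a$ is a centered, invertible, self-adjoint contraction.We find that $b_{i_l}$ vanishes on the coarse part of $e_l\cH$. But $b_{i_l}$ is invertible on $e_l\cH$, a contradiction.

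So the $R_0$-$C$-bimodule $\cH$ has a non-zero coarse part. It is generated by $1\ot V$, because $R_0$ contains the colours. Hence, for some $\xi\in V$, the functional $y\ot c\mapsto\langle E_M(y)\xi c,\xi\rangle$ dominates a non-zero normal positive functional on $R_0\ovt C$. Compose with $E_{R_0}\ot\id$ and use that $E_ME_{R_0}|_M=\theta_\rho$. The same then holds for $a\ot c\mapsto\langle\theta_\rho(a)\xi c,\xi\rangle$, which is the functional of $1\ot\xi\in V_\rho$.
\end{proof}

\section{Finite index bimodules preserve the Cartan subalgebras}\label{sec.cartan}

This section proves Theorem \ref{thm.main}. We may assume that the bimodule is irreducible. It is then given by an irreducible finite index inclusion $N\subset\cM=p(\M_n(\C)\ot M)p$. Since the algebra generated by the $u_g$ is diffuse, we may take the entries of $p$ in that algebra. So $\al_\rho$ and $\theta_\rho$ are defined on $\cM$. Let $K=(\M_{1,n}(\C)\ot L^2(M))p$ be the contragredient bimodule. The commutant $M_1$ of the right $N$-action on $K$ is a II$_1$ factor, and $M'\cap M_1=\C1$.

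Put $P=B'\cap\cM$ and let $D=L^\infty(Y,\nu)$ be the center of $P$. Then $B\subset D$, $D'\cap\cM=P$ and $P'\cap\cM=D$. Choose a countable group $\Lambda$ of unitaries that normalize $B$ and generate $N$. It normalizes $D$ and acts ergodically on $Y$.

Let $\si$ be a normalized sum, with positive weights depending on $g$, of the joint $A$-$D$ spectral measures of the vectors $u_g\xi_k$, where the $\xi_k$ are the rows of $p$. These vectors generate $K$ as a left $A$-module, so $A$ and $D$ generate $L^\infty(Z,\si)$ on $K$. The unitaries $\xi\mapsto u_g\xi v^*$ implement the action of $\Gamma\times\Lambda$, and (P1) holds by construction. A $\Gamma$-invariant function commutes with the left action of $M$ and the right action of $P$. So it belongs to $P'\cap\cM=D$, which is (P2). The $\Lambda$-invariant functions belong to $M_1$, whose trace gives (P3).

Suppose that $\si_y$ has atoms for a non-negligible set of $y$. Then $\si$ charges the graph of a partially defined Borel map from $Y$ to $X$. A non-zero vector $\xi$ supported on this graph satisfies $A\xi\subset\xi D$. So $A\prec D$. Passing to relative commutants \cite[Lemma 3.5]{V} gives $P\prec A$, and in particular $B\prec A$. If $B$ is a Cartan subalgebra, then $B\subset P$ has finite index, so that also $A\prec B$, by \cite[Lemmas A.3 and 3.9]{V}. These are the conclusions of the theorem.

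We therefore \emph{assume that almost every $\si_y$ is nonatomic} and derive a contradiction in four steps.

\begin{step}[\bf Irreducibility]\label{step1}
For $0<\rho<1$, the $M$-$N$-bimodule $K_\rho$ is irreducible.
\end{step}
\begin{proof}
Let $T$ be a self-adjoint endomorphism. Extended by zero, it is an element of $\operatorname{B}(\cK)\ovt M_1$ commuting with $\al_\rho(M)$. Its column at $1\in\cK$ is a vector in $\cK\ot L^2(M_1)$, invariant under the diagonal action of $\Gamma$. As $\Gamma\actson X'$ is weakly mixing, this vector is of the form $1\ot t$. So $T(1\ot\xi)=1\ot t\xi$ with $t=t^*\in M_1$. Compressing $T\al_\rho(a)=\al_\rho(a)T$ to $1\ot K$ shows that $t$ commutes with $\theta_\rho(M)$, and hence with $M$. So $t$ is scalar, and so is $T$ on $K_\rho$.
\end{proof}

\begin{step}[\bf Absolute continuity]\label{step2}
We have $\si\ll\mu\times\nu$.
\end{step}
\begin{proof}
By Theorem \ref{thm.ac}.1, $V=K\ot_D\overline K$ is coarse as an $A$-$A$-bimodule. By Proposition \ref{prop.coarse}, the projection $e$ onto the coarse part of the $M$-$A$-bimodule $V_\rho=K_\rho\ot_D\overline K$ is non-zero. It commutes with the right action of $M$ and with the left action of $P$ on the second leg. On $\overline K$, these two actions generate the commutant of $D$. Disintegrating over $Y$, we get $e=e_0\ot1$, where $e_0$ is an endomorphism of the $M$-$D$-bimodule $K_\rho$. Also, $e$ commutes with the unitaries $\xi\ot\eta\mapsto\xi v^*\ot v\eta$, $v\in\Lambda$. So $e_0$ commutes with $N$, and $e=1$ by Step \ref{step1}.

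Let $\iota_\rho$ be the measure on $Y\times Y$ given by $\iota_\rho(d\ot d')=\tau(\theta_\rho(d')d)$. It is the joint spectral measure of the unit vector in the $L^2$-space of $\widetilde\cM=p(\M_n(\C)\ot\widetilde M)p$. Hence, for $v\in\Lambda$ and $d\in D$,
$$\|(v\times v)_*\iota_\rho-\iota_\rho\|\le2\|\al_\rho(v)-v\|_2,\qquad\int|d(y)-d(y')|^2\,d\iota_\rho=\|\al_\rho(d)-d\|_2^2 .$$
The amplification $p(\C^n\ot V_\rho)$ is a coarse $\cM$-$A$-bimodule. The measure $\int\si_y\times\delta_{y'}\,d\iota_\rho(y,y')$ is a weighted sum of the $D$-$A$ spectral measures of its vectors $(1\ot p)\ot\overline{u_g\xi_k}$. So it is absolutely continuous. Theorem \ref{thm.ac}.2 applies as $\rho\to1$.
\end{proof}

\begin{step}[\bf Weak compactness]\label{step3}
The state $\omega_\rho(a\ot d)=\tau(\theta_\rho(a)d)$ is normal on $\cM\ovt D$. The square root $\eta_\rho$ of its density satisfies $(\id\ot\tau)(\eta_\rho^2)=1$ and, as $\rho\to1$,
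$$\|[v\ot v,\eta_\rho]\|_2\to0\quad(v\in\Lambda),\qquad\|(d\ot1-1\ot d)\eta_\rho\|_2\to0\quad(d\in D).$$
\end{step}
\begin{proof}
By Step \ref{step2} and Proposition \ref{prop.coarse}, the $M$-$D$-bimodule $K_\rho$ has a non-zero coarse part. This part is invariant under $\Lambda$, so it is all of $K_\rho$ by Step \ref{step1}. Amplifying, $\omega_\rho$ is normal. As in Step \ref{step2}, $\|\omega_\rho\circ\Ad(v\ot v)-\omega_\rho\|\le2\|\al_\rho(v)-v\|_2$, and the Powers--St{\o}rmer inequality gives the first limit. The second norm equals $\|\al_\rho(d)-d\|_2$.
\end{proof}

\begin{step}[\bf An invariant mean]\label{step4}
The set $I$ carries a $\Gamma$-invariant mean.
\end{step}
\begin{proof}
Fix $0<r<1$ and put $\zeta=(\al_r\ot\id)(\eta_\rho)$. Then $\|(a\ot1)\zeta\|_2=\|\zeta(a\ot1)\|_2=\|a\|_2$ for all $a\in\widetilde\cM$. Write $\zeta=\zeta^0+\zeta^\perp$ with $\zeta^0=(E_\cM\ot\id)(\zeta)$. For a unitary $d\in D$, as $\rho\to1$,
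$$\|\zeta^0\|_2=\|(E_\cM\ot\id)((\al_r(d)\ot1)\zeta)\|_2+o(1)\le\|\theta_r(d)\|_2+\|\zeta^\perp\|_2+o(1).$$
Since $D$ is diffuse and $\omega_{r^2}$ is normal, $\|\theta_r(d)\|_2^2=\omega_{r^2}(d\ot d^*)$ can be made arbitrarily small. So $\liminf_\rho\|\zeta^\perp\|_2^2\ge1/2$. Moreover, $\|[v\ot v,\zeta^\perp]\|_2\le2\|\al_r(v)-v\|_2+o(1)$ for $v\in\Lambda$.

Let $\cQ=\operatorname{B}(\cK\ominus\C1)\ovt M$ be the commutant of the right $M$-action on $L^2(\widetilde M)\ominus L^2(M)$. It contains the left action of $M$. Letting first $\rho\to1$ and then $r\to1$, the functionals $T\mapsto\langle(T\ot1)\zeta^\perp,\zeta^\perp\rangle$ have a non-zero limit point $\Psi$ on $p(\M_n(\C)\ot\cQ)p$. It is $\Ad\Lambda$-invariant and $\Psi|_\cM\le\tau$. By the Cauchy--Schwarz inequality, $\Psi$ is $N$-central. By irreducibility, $\Psi|_\cM$ is a multiple of $\tau$. If $(m_j)$ is a finite Pimsner--Popa basis of $K_N$, then $\Psi'(T)=\sum_j\Psi(m_j^*Tm_j)$ is a non-zero $M$-central positive functional on $\cQ$.

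Finally, $\cK\ominus\C1=\bigoplus_F\cK_F$, where $F$ runs over the non-empty finite subsets of $I$ and $\cK_F$ is spanned by products of centered functions at the coordinates in $F$. Let $f\in\ell^\infty(I)$ act on $\cK_F$ as its average over $F$. This defines a unital, positive, equivariant map $\ell^\infty(I)\to\cQ$. Composing with $\Psi'/\Psi'(1)$ gives an invariant mean.
\end{proof}

Step \ref{step4} contradicts nonamenability, and Theorem \ref{thm.main} is proved.

\section{Proofs of the remaining results of Section \ref{sec.main}}\label{sec.proofs}

\begin{proof}[Proof of Corollary \ref{cor.unique}]
1. Let $B_1,B_2\subset N$ be Cartan subalgebras and realize $N\subset\cM$ as in Section \ref{sec.cartan}. Consider the columns $x\in p(\M_{n,1}(\C)\ot M)$ for which $B_1x\subset\sum_kx_kA$ with finitely many such columns $x_k$. By Theorem \ref{thm.main} and Popa's criterion \cite[Theorem 3.2]{V}, there is a non-zero one. By regularity and irreducibility, they are $\|\cdot\|_2$-dense. Likewise, the rows $y$ with $Ay\subset\sum_ly_lB_2$ are dense. So $E_N(xy)\ne0$ for some such $x$ and $y$, and $B_1E_N(xy)\subset\sum_{k,l}E_N(x_ky_l)B_2$. Hence $B_1\prec_NB_2$, and $B_1,B_2$ are unitarily conjugate by \cite[Theorem A.1]{P2}.

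2. If $\Gamma$ is amenable, $M$ is hyperfinite and has non-conjugate Cartan subalgebras \cite{Pa}. By 1, it remains to show that an invariant mean $m$ on $I$ forces $\Gamma$ to be amenable. By assumption, there is a minimal closed set of mean $1$. It is $\Gamma$-invariant, so it equals $I$. Thus $m(I\setminus J)>0$ for all $J\in\cC_0$.

Let $S$ be the free $\Gamma$-set of finite tuples in $I$ with trivial stabilizer. For every finite tuple $F$, define a mean $m_F$ on $S$. If $F\in S$, it is the point mass. Otherwise, it is the normalized $m$-average of $m_{(F,i)}$ over $i\notin\Fix(\Stab F)$. This recursion is well-founded by (C2), and it is equivariant. So $m_\emptyset$ is invariant, and $\Gamma$ is amenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.super}]
First let $\Gamma\actson I$ be tame and let $\Gamma_0<\Gamma$ be infinite and almost normal, with the relative property~(T). The set $J$ of points with a finite $\Gamma_0$-orbit is $\Gamma$-invariant. By (C2), $\Stab J$ contains a finite index subgroup of $\Gamma_0$. So $J=\emptyset$ by (C3$'$). Therefore the action is cocycle superrigid. It is nonamenable, because $\ell^2(I)$ has no non-zero $\Gamma_0$-invariant vector.

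Now consider $K$. Its $A$-$L^\infty(Y)$ spectral measure class on $X\times Y$ is $\Gamma\times\Lambda$-ergodic, so the spectral multiplicity is a constant $k$. By Theorem \ref{thm.main} and ergodicity, the class lives on an invariant set $Z$ with countable fibers over both $X$ and $Y$. It contains the counting measures over $(X,\mu)$ and over $(Y,\nu)$. Both are invariant, so they are proportional. Since $\Gamma$ and $\Lambda$ act freely on $X$ and $Y$, each has a fundamental domain in $Z$. The two dimensions of $K$ are $k$ times the measures of these domains, for the respective counting measures. So $k$ and both covolumes are finite.

Hence $Z/\Lambda\to X$ is an ergodic extension of finite degree. Cocycle superrigidity, with a finite symmetric group as target, identifies it with $X\times\Gamma/\Gamma_1$. Lift $X\times\{\Gamma_1\}$ to the graph $Z_1\subset Z$ of a map $\Delta$. Then $\Delta(gx)\in\Lambda\Delta(x)$ for $g\in\Gamma_1$. Untwisting the resulting cocycle, we may assume that $\Delta(gx)=\delta(g)\Delta(x)$ for a homomorphism $\delta$.

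The set $Z_1$ has finite measure, so $\Delta$ is finite-to-one. The kernel of $\delta$ preserves $Z_1$ and has a fundamental domain, so it is finite. The sets $\Gamma_1sZ_1$, $s\in\Lambda/\delta(\Gamma_1)$, are disjoint and have the same $\Gamma_1$-covolume. So $\delta(\Gamma_1)$ has finite index. The measure $\Delta_*\mu\ll\nu$ is invariant and ergodic under $\delta(\Gamma_1)$, which gives the stated description.

The spectral subspace $K_1$ of $Z_1$ is $L^2(X;\C^k)$, and its translates give the required orthogonal decomposition. The unitaries $\xi\mapsto u_g\xi v_{\delta(g)}^*$ of $K_1$ form a projective representation of $\Gamma_1$ with $2$-cocycle $\Omega\,\overline{\omega\circ\delta}$. They are given by matrices $U(g,x)\in\mathcal U(k)$. Untwisting modulo scalars, we may assume that $U(g,x)=c(g,x)\pi_0(g)$ with $c(g,x)\in S^1$.

Then $c(g,x)\overline{c(g,x')}$ is a $1$-cocycle for the generalized Bernoulli action on $X\times X$. So it equals $\chi(g)\vphi(gx,gx')\overline{\vphi(x,x')}$ for a character $\chi$ and an $S^1$-valued $\vphi$. The function $\vphi(x,x')\vphi(x',x'')\overline{\vphi(x,x'')}$ is an eigenfunction with eigenvalue $\overline\chi$. By weak mixing, it is constant and $\chi=1$. Thus $\vphi(x,x')$ is a constant multiple of $\psi(x)\overline{\psi(x')}$. After conjugating by $\psi$, the matrix $U(g,x)=\pi(g)$ no longer depends on $x$.

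If $K$ comes from an isomorphism, we may assume by Corollary \ref{cor.unique} that it matches the Cartan subalgebras. Then $Z/\Lambda=X$ and $Z/\Gamma=Y$, and the covolumes are equal. So $\Gamma_1=\Gamma$. If $\delta$ is injective, comparing covolumes shows that it is onto. Then $Z_1$ is a fundamental domain for $\Gamma$ as well, so that $\Delta$ is a conjugacy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.counter}]
Consider the product action of
$$\Gamma=\PSL(3,\Z)\times\bigoplus_{n\ge1}(\Q^*\ltimes\Q)\qquad\text{on}\qquad I=\operatorname{P}(\Q^3)\times\bigoplus_{n\ge1}\Q .$$
The first factor is an infinite normal subgroup with property~(T). Conditions (C1) and (C3) hold for $\PSL(3,\Z)\actson\operatorname{P}(\Q^3)$ by \cite[Examples 2.5]{V}, and they are clear for $\Q^*\ltimes\Q\actson\Q$. They pass to the restricted product. We use the uniform measure on $\{\pm1\}$.

Let $g_n$ be multiplication by $-1$ in the $n$-th copy of $\Q$. Put $w_n=\prod_{k\le n}2^{-1/2}(1+\sqrt{-1}\,u_{g_k})$. Let $M_n\subset M$ be the crossed product obtained from $\PSL(3,\Z)$ and the first $n$ summands, in both $\Gamma$ and $I$. The unitary $w_n$ belongs to $M_n$, and $u_{g_k}$ commutes with $M_n$ for $k>n$. So the automorphisms $\Ad w_n$ of $M_n$ are compatible and define an automorphism $\beta$ of $M$.

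Let $a$ be the identity function on $\{\pm1\}$, fix $\ell\in\operatorname{P}(\Q^3)$, and put $j_n=(\ell,(1,\ldots,1,0,\ldots))$ with $n$ ones. The group $\langle g_1,\ldots,g_n\rangle$ has order $2^n$ and acts freely on the orbit of $j_n$. The Fourier coefficients of $w_n$ on this group have modulus $2^{-n/2}$. So each non-zero Fourier coefficient of the unitary $\beta(a_{j_n})=w_na_{j_n}w_n^*$ is a sum of $2^n$ orthogonal functions of norm $2^{-n}$, and has $\|\cdot\|_2$-norm $2^{-n/2}$. By Popa's criterion, $\beta(A)\not\prec A$.
\end{proof}

\end{document}
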